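\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organisation}
\newtheorem*{con}{Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mv}[1]{\xrightarrow{(#1)}}

\title{Smooth Simple Spheres and Slice Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a smooth counterpart of the existence theorem of Lee and Wilczy\'nski in the manifolds $m\CP\#n\CPb$ with $m,n\geq2$. Among the positive multiples of a primitive ordinary class, at most one is represented by a locally flat simple sphere and not by a smooth one. For every even divisibility, Rokhlin's inequality is smoothly sufficient up to an additive constant. For infinitely many divisibilities, including all up to ten, we determine exactly which of these classes are represented by smooth simple spheres. We also treat surfaces of positive genus and surfaces bounded by a knot.
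\end{abstract}

\maketitle

\section{Introduction}

Which homology classes of a closed, simply-connected $4$-manifold $X$ are represented by embedded spheres, or by embedded surfaces of a given genus? The question goes back to Kervaire and Milnor \cite{KM61}; see \cite{Law97} for a survey. A surface is called \emph{simple} if its complement has abelian fundamental group, and a class is \emph{ordinary} if it is not characteristic. Write a nonzero class as $x=dy$, with $y$ primitive and $d\geq1$. If $x$ is represented by a locally flat simple surface of genus $g$, then
\begin{equation}\label{eq:LW}
b_2(X)+2g\geq\max_{0\leq j<d}\big|\sigma(X)-2j(d-j)\,y\cdot y\big|.
\end{equation}
If $X$ is oriented so that $y\cdot y\geq0$, this says that
\begin{equation}\label{eq:R}
b^+(X)+g\geq\lfloor d^2/4\rfloor\,y\cdot y.
\end{equation}
The inequality comes from the work of Rokhlin \cite{Rok71} and Hsiang--Szczarba \cite{HS71}, and when $d$ is even or a prime power it holds for all surfaces, simple or not. Lee and Wilczy\'nski \cite{LW90,LW93,LW97} proved that it is also sufficient for a locally flat simple surface to exist, provided that $g>0$ or $x$ is ordinary. Conway--Orson--Pencovitch \cite{COP25} and Pencovitch \cite{Pen26} extended this to surfaces bounded by a knot.

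These existence theorems rely on Freedman's disc embedding theorem, and they fail smoothly in manifolds such as $S^2\times S^2$ and $\CP$ \cite{Kug84,KM94}. We consider
\[X_{m,n}:=m\CP\,\#\,n\CPb,\qquad m,n\geq2.\]
By \cite{Wal64b}, every closed, smooth, simply-connected, non-spin $4$-manifold becomes one of these after enough connected sums with $S^2\times S^2$. Wall \cite{Wal64a} showed that primitive ordinary classes in $X_{m,n}$ are represented by smooth spheres. For their multiples, the usual construction from nodal plane curves needs about twice the number of $\CP$ summands that \eqref{eq:R} requires. We show that the topological answer is nevertheless almost exactly the smooth one.

\begin{theorem}\label{thm:main}
Let $m,n\geq2$, let $y\in H_2(X_{m,n})$ be primitive and ordinary, and let $d\geq1$. If $(d+1)y$ is represented by a locally flat simple sphere, then $dy$ is represented by a smooth simple sphere. Consequently, at most one positive multiple of $y$ is represented by a locally flat simple sphere and not by a smooth simple sphere.
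\end{theorem}

The next result includes positive genus, and often settles the remaining multiple. Set
\[\D:=\big\{3^ie \ \big|\ i\geq0,\ e\in\{2,3,4,5,7,8,10,13,19\}\big\}.\]

\begin{theorem}\label{thm:genus}
Let $m,n\geq2$ and let $x=dy\in H_2(X_{m,n})$, where $d\geq2$ and $y$ is primitive and ordinary with $y\cdot y\geq0$. Let $0\leq g\leq\frac19\,x\cdot x$. Then $x$ is represented by a smooth simple surface of genus $g$ in each of the following cases.
\begin{enumerate}
\item $m+g\geq\lfloor(d+1)^2/4\rfloor\,y\cdot y$.
\item $m+g\geq\frac14\,x\cdot x+4d^2$.
\item $m+g\geq\lfloor d^2/4\rfloor\,y\cdot y$ and $d\in\D$.
\end{enumerate}
\end{theorem}

Classes of negative square are covered by reversing the orientation. The inequality in case (3) is the necessary condition \eqref{eq:R}. For even $d$, the inequality in case (2) differs from \eqref{eq:R} by a constant which is independent of $x\cdot x$ and of the manifold. We do not know whether \eqref{eq:R} itself suffices for smooth spheres when $d\notin\D$. The first undecided divisibility is $11$.

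We also obtain a result in the setting of \cite{COP25,Pen26}, with no hypothesis on the knot. Write $N_k:=N\#^k(S^2\times S^2)$.

\begin{theorem}\label{thm:knots}
Let $N$ be a compact, smooth, simply-connected, non-spin $4$-manifold with boundary $S^3$, and let $K\subset S^3$ be a knot. There is a constant $c=c(N,K)$ with the following property. Suppose that $x\in H_2(N,\partial N)$ has even divisibility $d$, that $x/d$ is ordinary, and that $0\leq g\leq\frac19|x\cdot x|$. If $K$ bounds a locally flat surface of genus $g$ in $N_k$ representing $x\oplus0$, then $K$ bounds a smooth simple surface of genus $g$ in $N_{k+c+4d^2}$ representing $x\oplus0$.
\end{theorem}

The proofs are constructive, and rest on a tripling operation. From an embedded sphere of square $q>0$ we produce a sphere in three times its class, at the expense of $2q$ copies of $\CP$. The square grows by $8q$, so the quantity $b^+-\frac14x\cdot x$ is unchanged, however often the operation is repeated. To reach an arbitrary divisibility we alternate tripling with the addition of one or two lines. To obtain an error independent of $x\cdot x$, we triple one section of a sphere bundle until its multiplicity is again $1$ modulo $d$, and then tube it to a disjoint section. Finally, Wall's diffeomorphisms carry these spheres to the required classes.

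The local input to tripling is the untwisting of three-strand torus knots by Baader, Banfield and Lewark \cite{BBL20}, which builds on work of McCoy \cite{McC19}. Those papers use twisting to bound the topological slice genus. Their asymptotic estimates for torus knots correspond to the coefficients $7/27$ and $1/3$, respectively, in place of the $1/4$ in \eqref{eq:R}. A single twist of the same kind was used by Marengon, Miller, Ray and Stipsicz \cite{MMRS22} to lower the smooth genus in $\CP\#\CP$.

\subsection{Applications}
In this subsection $m,n\geq2$, and $x=dy\in H_2(X_{m,n})$ with $d\geq2$, $y$ primitive and ordinary, and $y\cdot y>0$, unless we say otherwise.

\subsubsection{Spheres and the minimal genus}
For $d\in\D$ the smooth problem for simple spheres has a complete solution, and we can compute the smooth genus function in a range.

\begin{corollary}
Let $d\in\D$. The class $x$ is represented by a smooth simple sphere if and only if $m\geq\lfloor d^2/4\rfloor\,y\cdot y$. If $x\cdot x\leq\frac{36}{5}m$, then the minimal genus of a smooth simple representative is
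\[\max\big\{0,\ \lfloor d^2/4\rfloor\,y\cdot y-m\big\}.\]
If $d$ is even or a prime power, both statements hold without the word `simple'.
\end{corollary}

\begin{proof}
The bound on $x\cdot x$ ensures that the displayed number is at most $\frac19x\cdot x$. Now combine \eqref{eq:R} with Theorem~\ref{thm:genus}(3).
\end{proof}

For any even $d$, case (2) of Theorem~\ref{thm:genus} with $g=0$ reads $m\geq\frac14d^2(y\cdot y+16)$. So in a given $X_{m,n}$, and for a given even $d$, the smooth and locally flat sphere problems can have different answers for at most sixteen positive values of $y\cdot y$.

\begin{example}
Let $h$ be the class of a line in one summand of the definite manifold $m\CP$. Proposition~\ref{prop:suff} shows that $dh$ is represented by a smooth simple sphere when $m\geq\lfloor(d+1)^2/4\rfloor$, and when $m\geq\lfloor d^2/4\rfloor$ if $d\in\D$. Table~\ref{tab:one} compares this with the value $1+\binom{d-1}{2}$ obtained by removing the nodes of a rational plane curve one at a time.
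\end{example}

\begin{table}[h]
\centering
\begin{tabular}{lccccccccccc}
\toprule
$d$&3&4&5&6&7&8&9&10&11&12&13\\
\midrule
Nodal curve&2&4&7&11&16&22&29&37&46&56&67\\
Proposition~\ref{prop:suff}&2&4&6&9&12&16&20&25&36&36&42\\
Lower bound \eqref{eq:R}&2&4&6&9&12&16&20&25&30&36&42\\
\bottomrule
\end{tabular}
\vspace{0.6em}
\caption{Copies of $\CP$ used to represent $dh$ by a simple sphere.}
\label{tab:one}
\end{table}

\subsubsection{Smoothing locally flat surfaces}
Zhang \cite{Zha26} proved that a simple surface in a primitive ordinary class can be smoothed after one stabilisation. For divisible classes we have the following.

\begin{corollary}
Suppose that $x$ and $g\leq\frac19x\cdot x$ satisfy (1) or (2) of Theorem~\ref{thm:genus}. Then every locally flat simple surface $F\subset X_{m,n}$ of genus $g$ representing $x$ is topologically isotopic to a smooth surface.
\end{corollary}

\begin{proof}
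We have $b_2>|\sigma|+2$, and \eqref{eq:LW} is strict. Under these conditions, homologous simple surfaces of equal genus are related by an ambient homeomorphism. This is \cite[Theorem~4.5]{HK93} for $g=0$; for $g>0$ see \cite[Theorem~7.4]{Sun15} and \cite[Theorem~1.2]{Pen26}. So some homeomorphism takes $F$ to the smooth surface of Theorem~\ref{thm:genus}, and it preserves orientation because $x\cdot x\neq0$. After composing with a diffeomorphism from Theorem~\ref{thm:Wall}(1), we may assume that it acts trivially on homology. It is then isotopic to the identity \cite{Per86,Qui86}.
\end{proof}

\subsubsection{The hypothesis on $y$}
Theorem~\ref{thm:main} is false for characteristic $y$. By \cite[Theorem~1.3(v)]{KMT21}, a smooth surface of genus $g$ representing an even class $x$, with $x/2$ characteristic, satisfies
\[b^+(X)+g\geq\tfrac{9}{32}\,x\cdot x-\tfrac18\sigma(X).\]
Take a primitive characteristic class $y\in H_2(X_{m,m})$ of square $8$, and $d\equiv2\bmod4$. Then $dy$ is represented by a locally flat simple sphere when $d^2\leq m/2$, and by no smooth sphere when $d^2>4m/9$. The number of such $d$ tends to infinity with $m$.

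\begin{org}
Section~\ref{sec:prelim} collects the local moves and the results of Wall that we use. In Section~\ref{sec:suff} we reduce Theorems~\ref{thm:main} and~\ref{thm:genus} to the existence of certain immersed spheres. Section~\ref{sec:triple} introduces tripling, and Sections~\ref{sec:degree}--\ref{sec:sharp} construct the spheres. Theorem~\ref{thm:knots} is proved in Section~\ref{sec:knots}.
\end{org}

\begin{con}
From now on manifolds and maps are smooth, unless described as locally flat. Manifolds and links are oriented, and homology has integer coefficients. The letter $X$ denotes a closed, simply-connected $4$-manifold. We write $\sigma_i$ for the standard generators of a braid group, $\Delta_q^2$ for the positive full twist on $q$ strands, $T(p,q)$ for the positive torus link, and $U$ for the unknot.
\end{con}

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. We include it to fix signs and to keep track of fundamental groups.

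\subsection{Twisting}
Let $L$ be a link or a tangle, and let $\gamma$ be the boundary of a disc transverse to $L$. The \emph{twist} along $\gamma$ inserts a right-handed full twist into the strands passing through the disc. Let $\ell_i$ be the linking number of $\gamma$ with the $i$th component of $L$. If $L$ is framed, its linking matrix changes by
\begin{equation}\label{eq:lk}
\lambda_{ij}\longmapsto\lambda_{ij}+\ell_i\ell_j.
\end{equation}
The twist is \emph{null-homologous} if $\sum\ell_i=0$. By a \emph{crossing change} we mean the change of a positive crossing into a negative one. This is a null-homologous twist on two strands.

We write $L\mv{t,c}L'$ if $L'$ is obtained from $L$ by $t$ null-homologous twists and $c$ crossing changes, in any order. For tangles we require the moves and isotopies to fix the boundary.

\begin{example}\label{ex:clasp}
Suppose that two framed components form a positive clasp. The twist which undoes the clasp has linking numbers $1$ and $-1$, so it raises both framings by one. Now replace the components by any strands in their tubular neighbourhoods. The same twist unclasps the two tubes and puts one right-handed full twist into each. It is null-homologous if the tubes carry the same algebraic number of strands. Compare \cite{McC19,MMRS22}.
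\end{example}

\begin{lemma}\label{lem:trace}
Suppose that a link $L$ is converted to an unlink by $t$ twists and $c$ crossing changes. Then its components bound immersed discs in punctured $t\CP$, with $c$ double points in total, all positive. The coefficient of each disc on a $\CP$ summand is its linking number with the corresponding twisting circle. The group $\pi_1(S^3\setminus L)$ surjects onto the fundamental group of the complement of the discs. If $L$ is a knot, the latter group is cyclic.
\end{lemma}

\begin{proof}
Suppose that $L'$ results from a twist of $L$ along $\gamma$. Then $(+1)$-surgery on $\gamma$ turns $L'$ back into $L$. Attach a $(+1)$-framed $2$-handle to $S^3\times I$ along $\gamma\times\{1\}$. The annuli $L'\times I$ then run from $L'$ to $L$ in twice-punctured $\CP$, with the stated coefficients. Their complement is built from either end by attaching one $2$-handle, so both ends are $\pi_1$-surjective.

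A crossing change gives annuli in $S^3\times I$ with one positive double point. These are a product outside a ball. In that ball the group of the complement is generated by the meridians of the two sheets, so again both ends are $\pi_1$-surjective.

Stack these cobordisms and cap off the unlink with trivial discs. By van Kampen's theorem, the group of the complement is generated by the group of $L$, and also by the group of the unlink.
\end{proof}

\subsection{Nodal spheres}
A \emph{configuration} in $X$ is a finite union of immersed spheres whose only singularities are positive transverse double points. It is \emph{simple} if its complement has abelian fundamental group. This group is then generated by meridians.

We will repeatedly replace the part of a surface $F$ inside a ball $W$ by another filling of the link $F\cap\partial W$, whose complement has fundamental group generated by that of the link. By van Kampen's theorem, the group of the new complement is a quotient of $\pi_1(X\setminus(F\cup W))$. In particular the following operations preserve simplicity, since in each case deleting the ball does not change the group.
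\begin{itemize}
\item We \emph{resolve} a double point by filling its Hopf link with an annulus. This joins two components, or raises the genus of one component by one.
\item We \emph{remove} a self-intersection of a component by applying Lemma~\ref{lem:trace} to its Hopf link, with $(t,c)=(1,0)$. This adds a $\CP$ summand and replaces the class $x$ by $x\oplus0$.
\item We \emph{tube} two disjoint components together, replacing two trivial discs by a standard annulus.
\end{itemize}

\begin{definition}
A \emph{nodal sphere} is a simple configuration $S\subset X$ consisting of one immersed sphere. We write $p(S)$ for its number of double points and $S^2$ for $[S]\cdot[S]$. Its \emph{cost} and \emph{excess} are
\[\kappa(S):=b^+(X)+p(S),\qquad\varepsilon(S):=\kappa(S)-\tfrac14S^2.\]
\end{definition}

Removing double points changes neither the cost nor the excess. The pairwise connected sum of nodal spheres is a nodal sphere, because its group is an amalgam of two cyclic groups along a common generator. The numbers $p(S)$, $S^2$, $\kappa(S)$ and $\varepsilon(S)$ are additive under this sum.

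\begin{example}\label{ex:zero}
Take $d$ parallel copies of one factor of a product of two $2$-spheres. The group of their complement is that of a $d$-punctured sphere. Tube consecutive copies together along disjoint arcs in the other factor. This identifies the $d$ standard generators. So we obtain an embedded simple sphere $Z_d$ of square $0$ and cost $1$, representing $d$ times a primitive class.
\end{example}

\subsection{Wall's diffeomorphisms}
We use the following special case of Wall's results.

\begin{theorem}[{\cite{Wal62}, \cite[Theorem~2]{Wal64a}}]\label{thm:Wall}
Let $m,n\geq2$.
\begin{enumerate}
\item Every isometry of $H_2(X_{m,n})$ is induced by a diffeomorphism.
\item Any two primitive ordinary classes in $H_2(X_{m,n})$ with the same square are related by an isometry.
\end{enumerate}
\end{theorem}

\section{Sufficient Conditions}\label{sec:suff}

The next proposition lists the spheres that we need. As before, $h$ is the class of a line in one $\CP$ summand.

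\begin{proposition}\label{prop:suff}
Let $d\geq3$. In each of the following cases there is a nodal sphere $S\subset X$ with $p(S)\geq\frac19S^2$ and the stated properties.
\begin{enumerate}
\item $X$ is a connected sum of copies of $\CP$, $[S]=dh$, and $\kappa(S)\leq\lfloor(d+1)^2/4\rfloor$.
\item For any given $s\geq1$: $X$ is a connected sum of copies of $\CP$ and at most two sphere bundles over the sphere, $[S]=dy_0$ for a primitive class $y_0$ of square $s$ which vanishes on some $\CP$ summand, and $\varepsilon(S)\leq4d^2$.
\item If $d\in\D$: $X$ is a connected sum of copies of $\CP$, $[S]=dh$, and $\kappa(S)=\lfloor d^2/4\rfloor$.
\end{enumerate}
\end{proposition}

Assuming this for now, we deduce the first two theorems.

\begin{lemma}\label{lem:transport}
Let $X$ be a connected sum of copies of $\CP$ and at most two sphere bundles over the sphere. Let $S\subset X$ be a nodal sphere representing $dy_0$, with $y_0$ primitive. If there are two bundle summands, assume that $y_0$ vanishes on some $\CP$ summand. Suppose that $m,n\geq2$, $0\leq g\leq p(S)$ and $m+g\geq\kappa(S)$. Then, for every primitive ordinary $y\in H_2(X_{m,n})$ with $y\cdot y=y_0\cdot y_0$, the class $dy$ is represented by a simple surface of genus $g$.
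\end{lemma}

\begin{proof}
Resolve $g$ double points and remove the others. This gives an embedded simple surface of genus $g$ in a manifold with $b^+=\kappa(S)-g\leq m$ and $b^-\leq2$. Away from the surface, add copies of $\CP$ and $\CPb$ until $b^+=m$ and $b^-=n$. There is now a summand $\CP$ or $\CPb$ on which $y_0$ vanishes, so $y_0$ is ordinary. In the presence of such a summand, each sphere bundle may be replaced by $\CP\#\CPb$ without changing the diffeomorphism type. Hence the manifold is $X_{m,n}$, and Theorem~\ref{thm:Wall} gives a diffeomorphism taking $y_0$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Put $s=y\cdot y$. If $s=0$, then $g=0$ and we apply Lemma~\ref{lem:transport} to $Z_d$. So assume that $s\geq1$.

Suppose that $d\geq3$. In cases (1) and (3), apply Lemma~\ref{lem:transport} to the connected sum of $s$ copies of the corresponding sphere from Proposition~\ref{prop:suff}. Its class is $d(h_1+\dots+h_s)$, and it has at least $d^2s/9\geq g$ double points. In case (2), apply the lemma to the sphere from Proposition~\ref{prop:suff}(2).

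If $d=2$, each of the three hypotheses gives $m+g\geq s$, and we have $g\leq4s/9<s$. In the Hirzebruch surface with a section of square $s$, take two such sections meeting transversely in $s$ points. Their complement contains the negative section, so its group is generated by that of a twice-punctured fibre and is cyclic. Resolving one double point gives a nodal sphere with $p=s-1$ and $\kappa=s$, to which Lemma~\ref{lem:transport} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After reversing the orientation if necessary, we have $y\cdot y\geq0$. Inequality \eqref{eq:R} for $(d+1)y$ is case (1) of Theorem~\ref{thm:genus} for $dy$, with $g=0$. This proves the first assertion for $d\geq2$. For $d=1$, apply Lemma~\ref{lem:transport} to a section of square $y\cdot y$ in a sphere bundle.

Every multiple of $y$ is ordinary. So, by Lee and Wilczy\'nski's theorem and \eqref{eq:R}, the values of $d$ for which $dy$ is represented by a locally flat simple sphere form an initial segment of the positive integers. Only its last element, if there is one, can fail to give a smooth simple sphere.
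\end{proof}

\section{Tripling a Sphere}\label{sec:triple}

We begin with three-strand torus knots. The move in part (1) of the next lemma and the total numbers of moves in part (3) are due to Baader, Banfield and Lewark \cite[Section~3]{BBL20}. We give a short induction which shows in addition that all twists have the same sign, and that more than half of them are crossing changes. Let $K_q$ be the closure of the $3$-braid $\Delta_3^{2q}\sigma_1\sigma_2^{-1}$.

\begin{lemma}\label{lem:braids}
For $q\geq1$ we have the following.
\begin{enumerate}
\item $\Delta_3^4\mv{1,1}\sigma_2^6$, as tangles.
\item $K_q\mv{q-1,\,q+1}U$.
\item $T(3,3q-1)\mv{q-1,\,q+1}U$ and $T(3,3q+1)\mv{q-1,\,q+2}U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The braid $J=\sigma_1\sigma_2^2\sigma_1$ commutes with $\sigma_2$, and $\Delta_3^2=J\sigma_2^2$. So for (1) it suffices to show that $J^2\mv{1,1}\sigma_2^2$. In $J^2$, the last two strands run vertically in an untwisted tube, and the first strand winds twice around it. The first strand is therefore a vertical arc joined by a short band to the $(2,1)$-cable of a circle around the tube. This circle forms a positive clasp with the tube. Apply Example~\ref{ex:clasp}, away from the band. The twist is null-homologous, since there are two strands on each side of the clasp. Afterwards the tube contains $\sigma_2^2$, while the first strand is unlinked from it and has a local $T(2,3)$ knot. One crossing change removes this knot.

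Write $\sim$ for conjugacy. We have $\Delta_3^2=(\sigma_1\sigma_2^2)^2$, and conjugation by the half twist exchanges $\sigma_1$ and $\sigma_2$. Hence
\begin{equation}\label{eq:conj}
\sigma_1\sigma_2^5\sim\sigma_2^2\sigma_1\sigma_2^3=\Delta_3^2\sigma_1^{-1}\sigma_2\sim\Delta_3^2\sigma_1\sigma_2^{-1}.
\end{equation}
In particular $K_1=T(2,5)\mv{0,2}U$. For $q\geq2$, part (1) and \eqref{eq:conj} give
\[\Delta_3^{2q}\sigma_1\sigma_2^{-1}=\Delta_3^{2q-4}\sigma_1\,\Delta_3^4\,\sigma_2^{-1}\mv{1,1}\Delta_3^{2q-4}\sigma_1\sigma_2^5\sim\Delta_3^{2q-2}\sigma_1\sigma_2^{-1}.\]
So $K_q\mv{1,1}K_{q-1}$, which proves (2).

The knot $T(3,3q+1)$ is the closure of $\Delta_3^{2q}\sigma_1\sigma_2$, so one crossing change turns it into $K_q$. Since $(\sigma_1\sigma_2)^2\sim\sigma_1\sigma_2^3$, two crossing changes turn $T(3,3q-1)$ into $K_{q-1}$. If $q=1$, this is the unknot. If $q\geq2$, we obtain $T(3,3q-1)\mv{q-2,\,q+2}U$, and we may count one of the crossing changes as a twist.
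\end{proof}

Tripling will be carried out in the presence of other spheres. Let $A\cup C$ be a configuration, with $A$ a single sphere and $C$ possibly empty. We say that it is \emph{$A$-simple} if the group of its complement is abelian, and is generated by the meridians of $A$ and of those components of $C$ which meet $A$.

\begin{proposition}\label{prop:triple}
Let $A\cup C\subset X$ be an $A$-simple configuration, with $A$ embedded and of square $q\geq1$. There is an immersed sphere $A'\subset X\#(q-1)\CP$ with $q+1$ double points, such that $[A']=3[A]\oplus0$ and $A'\cup C$ is an $A'$-simple configuration.
\end{proposition}

\begin{proof}
Choose a closed tubular neighbourhood $\nu A$ which meets $C$ in fibres. Write $A$ as a union of unit discs $D_0\cup D_1$, so that $A\cap C$ lies in the interior of $D_1$ and misses its centre. Then $\nu A$ is obtained from $D_0\times D^2$ and $D_1\times D^2$ by the gluing
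\[(z_0,w_0)=(z_1^{-1},\,z_1^{-q}w_1),\qquad|z_1|=1.\]
The equations
\[w_1^3=\tfrac12z_1\qquad\text{and}\qquad w_0^3=\tfrac12z_0^{3q-1}\]
agree under the gluing. They define a singular sphere which meets a generic fibre in three positive points, and so represents $3[A]$. Its part over $D_1$ is a smooth disc $\Gamma$, which meets $C$ positively and transversely. The boundary of $\Gamma$ is the knot $T(3,3q-1)$ in the boundary of the ball $W=D_0\times D^2$. Replace $W$ using Lemmas~\ref{lem:trace} and~\ref{lem:braids}(3). This completes $\Gamma$ to an immersed sphere $A'$ with the required class and double points.

The group of the new complement is a quotient of $G:=\pi_1(X\setminus(W\cup\Gamma\cup C))$. Put $Y=(D_1\times D^2)\setminus(\Gamma\cup C)$. By van Kampen's theorem, $G$ is generated by the images of $\pi_1(Y)$ and of the abelian group $H:=\pi_1(X\setminus(\nu A\cup C))$.

Away from the fibre over $0$, the space $Y$ is a bundle of three-punctured discs over a punctured disc, with the section $w_1=1$. Thus $\pi_1(Y)$ is generated by loops in this section, which come from $H$, together with the standard generators $\mu_1,\mu_2,\mu_3$ of a fibre. A loop in the section around $z_1=0$ is null-homotopic in $Y$, and its monodromy is $\sigma_1\sigma_2$. This forces $\mu_1=\mu_2=\mu_3=:\mu$. The meridian of $A$ is then $\mu^3$. A loop in the section around a point of $A\cap C$ is a meridian of $C$. It has trivial monodromy, so it commutes with $\mu$.

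By hypothesis, these meridians of $A$ and $C$ generate $H$. It follows that $G$ is abelian, and is generated by $\mu$ and the meridians of the components of $C$ meeting $A'$.
\end{proof}

To \emph{triple} a nodal sphere $S$ of positive square, remove its double points and apply Proposition~\ref{prop:triple} with $C=\emptyset$. The result is a nodal sphere $S'$ with
\begin{equation}\label{eq:triple}
[S']=3[S]\oplus0,\qquad\kappa(S')=\kappa(S)+2S^2,\qquad\varepsilon(S')=\varepsilon(S),\qquad p(S')>\tfrac19(S')^2.
\end{equation}

\section{Spheres of Every Degree}\label{sec:degree}

We now prove part (1) of Proposition~\ref{prop:suff}. For $d=3a+r$, the plan is to triple a sphere of degree $a$ and join it to a sphere of degree $r\leq2$. Each intersection point of the two spheres would then contribute three to the cost. The next lemma reduces this contribution to two.

\begin{lemma}\label{lem:trade}
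Let $A$ and $B$ be components of a simple configuration in $X$, with $A$ embedded and $|A\cap B|\geq3$. In $X\#\CP$ they can be replaced by spheres $A'$ and $B'$ with
\[[A']=[A]+h',\qquad[B']=[B]-3h',\]
where $h'$ generates the new summand. The sphere $A'$ is embedded, $B'$ has three more double points than $B$, and $|A'\cap B'|=|A\cap B|-3$. The other components are unchanged, and the configuration remains simple.
\end{lemma}

\begin{proof}
Choose a disc $D\subset A$ containing three points of $A\cap B$ and no other double point of the configuration. Let $W=D\times D^2$ be the part of $\nu A$ over $D$. The link in $\partial W$ is a positive Hopf link in which the component belonging to $B$ has been replaced by three parallel copies. By Example~\ref{ex:clasp}, one twist turns it into the split union of an unknot and $T(3,3)$. The twisting circle links $A$ once and links $B$ a total of $-3$ times. Three crossing changes turn $T(3,3)$ into an unlink. Replacing $W$ by means of Lemma~\ref{lem:trace} gives $A'$ and $B'$.

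The complements of the original configuration in $W$ and in $\partial W$ both deformation retract to $(D\setminus\{3\text{ points}\})\times\partial D^2$. So deleting $W$ does not change the group, and the new group is a quotient of the old one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}(1)]
Put $M(d)=\lfloor(d+1)^2/4\rfloor$. We prove the following by induction on $d\geq1$; the case $\ell=0$ is the required statement.

\smallskip
\emph{For every $\ell\geq0$ there is a simple configuration $A\cup L_1\cup\dots\cup L_\ell$ in a connected sum $X$ of copies of $\CP$, such that each $L_i$ is embedded and represents $h$, while $[A]=dh$ and $b^+(X)+p(A)\leq M(d)$. If $d\geq3$, then also $p(A)\geq d^2/9$.}
\smallskip

Here $p(A)$ counts the self-intersections of $A$, and we again call $b^+(X)+p(A)$ the cost. Since all intersections are positive, the number of intersections between two components is determined by their classes.

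A union of generic lines in $\CP$ is simple, by Zariski's theorem \cite{Zar29}. This gives the case $d=1$, and resolving one double point gives the case $d=2$.

Now let $d=3a+r$, with $a\geq1$ and $r\in\{0,1,2\}$. Take the configuration for $a$ with $\ell+r$ spheres $L_i$, and remove the self-intersections of $A$. If $r=0$, apply Proposition~\ref{prop:triple}; its hypothesis holds because every $L_i$ meets $A$. The cost grows by $2a^2$, and the new sphere has $a^2+1$ double points.

If $r\in\{1,2\}$, form an embedded sphere $B$ of class $rh$ from the last $r$ of the $L_i$, resolving their intersection if $r=2$. Write
\[|A\cap B|=ra=3u+v,\qquad u\geq0,\quad v\in\{1,2,3\}.\]
Apply Lemma~\ref{lem:trade} a total of $u$ times. This adds $u$ copies of $\CP$ and $3u$ double points of $B$, and preserves the class $3[A]+[B]=dh$. The sphere $A$ now has square $a^2+u$. It meets $B$ in $v\geq1$ points and still meets every $L_i$, so we may apply Proposition~\ref{prop:triple}. Finally, resolve one of the $3v$ intersections of the tripled sphere with $B$. The resulting sphere represents $dh$, and its number of double points is
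\[3u+(a^2+u+1)+(3v-1)\geq a^2+ra+2\geq d^2/9.\]
The cost has grown by
\[u+3u+2(a^2+u)+3v-1=2a^2+2ra+v-1.\]

It remains to compare these increases with $M(d)-M(a)$. We have $M(3a+2)-M(a)=2(a+1)^2$ and $M(j)-M(j-1)=\lfloor(j+1)/2\rfloor$. Hence
\begin{align*}
M(3a+2)-M(a)&=2a^2+4a+2,\\
M(3a+1)-M(a)&\geq2a^2+2a+\tfrac12(a+1),\\
M(3a)-M(a)&=2a^2+a.
\end{align*}
The case $r=0$ is immediate, and the case $r=2$ follows from $v\leq3$. If $r=1$, then $v\leq\min\{a,3\}$, and so $v-1\leq\frac12(a+1)$. This completes the induction.
\end{proof}

\section{Bounding the Excess}\label{sec:excess}

In this section we prove part (2) of Proposition~\ref{prop:suff}. Excess adds under connected sum, so we must reach every square with a bounded number of summands. Write $d=3^id'$ with $d'$ prime to $3$. Let $j$ be the least positive integer with $3^j\equiv1\bmod d'$, so that $j\leq d-1$, and put $R=(9^j-1)/d'$.

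\begin{lemma}\label{lem:loop}
For every $k\geq1$ there is a nodal sphere $S$, in the connected sum of one sphere bundle and copies of $\CP$, whose class is divisible by $d$ and which satisfies
\[S^2=d^2Rk,\qquad\varepsilon(S)=1,\qquad p(S)\geq\tfrac19S^2.\]
\end{lemma}

\begin{proof}
Put $q=d'k$. Consider the sphere bundle with disjoint sections $A$ and $B$ of squares $q$ and $-q$. If $f$ is the fibre class, then $[A]-[B]=qf$. The complement of $A\cup B$ retracts to the circle bundle $\partial\nu A$, so its group is generated by the meridian of $A$. Thus $A\cup B$ is $A$-simple.

Apply Proposition~\ref{prop:triple} a total of $j$ times with $C=B$, removing double points between successive applications. We obtain an immersed sphere of class $3^j[A]$, disjoint from $B$, with $9^{j-1}q+1$ double points. Tube it to $B$ with the orientation of $B$ reversed. The result is a nodal sphere of class
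\[3^j[A]-[B]=(3^j-1)[A]+qf,\]
which is divisible by $d'$. Its square is $(9^j-1)q=(d')^2Rk$, and its cost is
\[1+2q(1+9+\dots+9^{j-1})=1+\tfrac14(9^j-1)q.\]
So its excess is $1$. Triple this sphere $i$ further times, and use \eqref{eq:triple}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}(2)]
Write $s=Rk+r$ with $0\leq r<R$. Since $r<9^j$, it is a sum of at most $8j$ powers of $9$. Form the connected sum of the following nodal spheres.
\begin{itemize}
\item The sphere of Lemma~\ref{lem:loop}, if $k\geq1$. It has excess $1$.
\item For each power $9^l$ in the expression for $r$, the sphere of Proposition~\ref{prop:suff}(1) tripled $l$ times. By \eqref{eq:triple}, it has square $9^ld^2$ and excess at most $\frac14(2d+1)$.
\item The sphere $Z_d$ of Example~\ref{ex:zero}. It has square $0$ and excess $1$.
\end{itemize}
Add one more copy of $\CP$ in the complement, and call the resulting nodal sphere $S$. Its class is $dy_0$, where $y_0\cdot y_0=s$. The class $y_0$ is primitive because of the summand $Z_d$, and it vanishes on the last $\CP$. The inequality $p(S)\geq\frac19S^2$ holds because it holds for every summand. Finally,
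\[\varepsilon(S)\leq3+2j(2d+1)\leq3+2(d-1)(2d+1)\leq4d^2.\qedhere\]
\end{proof}

\section{The Sharp Cases}\label{sec:sharp}

It remains to prove part (3) of Proposition~\ref{prop:suff}. This will reduce to untwisting finitely many torus knots, for which we use cabling. The case $q=2$ of the next lemma is due to McCoy \cite{McC19}.

\begin{lemma}\label{lem:cable}
Suppose that $v$ null-homologous twists convert the tangle $\Delta_q^2$ to the trivial braid. Then, for every $a\geq1$, the tangle $\Delta_{aq}^2$ is converted by $v$ null-homologous twists to $q$ copies of $\Delta_a^{2q}$ placed side by side. In particular,
\[T(aq,aq\pm1)\mv{v,0}\#^q\,T(a,aq\pm1).\]
The hypothesis holds for $(q,v)=(1,0)$, $(2,1)$, $(3,3)$, $(4,5)$ and $(6,11)$.
\end{lemma}

\begin{proof}
The braid $\Delta_{aq}^2$ is the $a$-fold parallel of $\Delta_q^2$, taken with framing $1$ on each strand. Perform the given twists on the parallel; they remain null-homologous. By \eqref{eq:lk}, a null-homologous twist preserves the row sums of the linking matrix. These are initially equal to $q$. At the end the off-diagonal entries vanish, so every framing is $q$. This proves the first assertion.

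The knot $T(aq,aq\pm1)$ is the closure of $\Delta_{aq}^2(\sigma_1\cdots\sigma_{aq-1})^{\pm1}$. After the twists, each of $\sigma_a,\sigma_{2a},\dots,\sigma_{(q-1)a}$ occurs exactly once in the braid word. So the closure is the stated connected sum.

For $q\leq3$, the braid $\Delta_q^2$ is undone by $\binom q2$ crossing changes. By the case $q=2$, one twist converts $\Delta_4^2$ to $\sigma_1^4\sigma_3^4$, which is undone by four crossing changes. Likewise one twist converts $\Delta_6^2$ to two copies of $\Delta_3^4$. Each of these is undone in $2+3$ moves, by Lemma~\ref{lem:braids}(1).
\end{proof}

\begin{lemma}\label{lem:table}
We have $T(e-1,e)\mv{t,c}U$ for the following values.
\[
\begin{array}{c|cccccccc}
e&3&4&5&7&8&10&13&19\\ \hline
t&0&0&1&3&5&9&17&41\\
c&1&3&4&8&10&15&24&48
\end{array}
\]
In each case $1+t+c=\lfloor e^2/4\rfloor$ and $c\geq e^2/9$.
\end{lemma}

\begin{proof}
The case $e=3$ is the trefoil. For $e=5$, Lemma~\ref{lem:cable} gives $T(4,5)\mv{1,0}\#^2T(2,5)\mv{0,4}U$.

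For $e=3q+1$ with $q\in\{1,2,3,4,6\}$, take $v$ from Lemma~\ref{lem:cable}. Together with Lemma~\ref{lem:braids}(3), that lemma gives
\[T(3q,3q+1)\mv{v,0}\#^q\,T(3,3q+1)\mv{q(q-1),\,q(q+2)}U.\]
This covers $e=4,7,10,13,19$.

For $e=8$ we have $T(7,8)\mv{1,0}\#^2T(4,7)$, so it suffices to show that $T(4,7)\mv{2,5}U$. The braid relations give $(\sigma_1\sigma_2\sigma_3)^3=\Delta_3^2\sigma_3\sigma_2\sigma_1$. Since $\Delta_4^2$ is central,
\[(\sigma_1\sigma_2\sigma_3)^7=\Delta_3^2\,\Delta_4^2\,\sigma_3\sigma_2\sigma_1\mv{1,0}\Delta_3^2\sigma_1^4\sigma_3^5\sigma_2\sigma_1\mv{0,2}\Delta_3^2\sigma_1^4\sigma_3\sigma_2\sigma_1.\]
The last braid destabilises to a conjugate of $\Delta_3^2\sigma_1^5\sigma_2\sim\Delta_3^2\sigma_1\sigma_2^5$. By \eqref{eq:conj} its closure is $K_2$, and $K_2\mv{1,3}U$ by Lemma~\ref{lem:braids}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}(3)]
Consider the closure in $\CP$ of the graph $\{w=z^e\}\subset\C^2$. It is a sphere of class $eh$, smooth except at the point at infinity, where its link is $T(e-1,e)$. The complement of the graph in $\C^2$ has fundamental group $\Z$, so the complement of the curve in $\CP$ has cyclic fundamental group.

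For $e$ as in Lemma~\ref{lem:table}, replace a Milnor ball about the singular point using Lemma~\ref{lem:trace}. This gives a nodal sphere of class $eh$, with cost $\lfloor e^2/4\rfloor$ and at least $e^2/9$ double points. For $e=2$ the curve is a smooth conic, whose cost is $1=\lfloor e^2/4\rfloor$.

Now triple repeatedly. Since $\lfloor(3a)^2/4\rfloor=\lfloor a^2/4\rfloor+2a^2$, the result follows from \eqref{eq:triple} for every $d\in\D$ with $d\geq3$.
\end{proof}

This completes the proof of Proposition~\ref{prop:suff}, and therefore of Theorems~\ref{thm:main} and~\ref{thm:genus}.

\section{Surfaces with Boundary}\label{sec:knots}

We finish by passing from closed surfaces to slice surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $\widehat N$ be the union of $N$ and a $4$-ball. The intersection form of $\widehat N_1$ is odd and indefinite, and hence diagonalisable. Closed, smooth, simply-connected $4$-manifolds with isometric forms are stably diffeomorphic \cite{Wal64b}. So there is a $k_0$ for which $\widehat N_{k_0}\cong X_{m_0,n_0}$ with $m_0,n_0\geq2$. Let $u$ be the unknotting number of $K$, and set
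\[c=k_0+u+\tfrac12|\sigma(K)|.\]
The same constant serves for the reversed orientation of $N$, so we may assume that $x\cdot x\geq0$.

A locally flat surface of genus $g$ in $N_k$ with boundary $K$, representing the even class $x\oplus0$, satisfies
\[b_2(N_k)+2g\geq\big|\sigma(N)-\tfrac12\,x\cdot x+\sigma(K)\big|;\]
see \cite{Gil81} and \cite[Proposition~3.9]{COP25}. It follows that
\[b^+(N)+k+g+\tfrac12|\sigma(K)|\geq\tfrac14\,x\cdot x.\]
Put $k'=k+c+4d^2$. Then $\widehat N_{k'}\cong X_{m,n}\#X_{u,u}$, where $m,n\geq2$ and $m+g\geq\frac14x\cdot x+4d^2$.

Write $x=dy$. Choose a primitive ordinary class $y'\in H_2(X_{m,n})$ with $y'\cdot y'=y\cdot y$, for example a section of a sphere bundle summand. By Theorem~\ref{thm:genus}(2), the class $dy'$ is represented by a closed simple surface of genus $g$. Next apply Lemma~\ref{lem:trace} to an unknotting sequence for $K$, regarding every move as a twist and using $\CPb$ in place of $\CP$ at negative crossings. This gives a null-homologous embedded disc for $K$ in punctured $X_{u,u}$, whose complement has cyclic fundamental group.

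The connected sum of the surface and the disc is a simple surface of genus $g$ in $N_{k'}$, with boundary $K$ and class $d(y'\oplus0)$. By Theorem~\ref{thm:Wall}, an orientation-preserving diffeomorphism of $\widehat N_{k'}$ takes $y'\oplus0$ to $y\oplus0$. After an isotopy it is the identity on the added $4$-ball. The image of our surface then has boundary $K$ and represents $x\oplus0$.
\end{proof}

\end{document}
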